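\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\h}{\mathbf H}
\newcommand{\ee}{\mathbf e}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C_k}
\newcommand{\KK}{\mathcal K}
\newcommand{\SK}{\mathrm{SK}_k}
\newcommand{\SL}{\mathrm{SL}_2(\mathbf Z)}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[The size of the space of SK lifts]{The size of the space of Saito--Kurokawa lifts of square-free level: weight and level aspects}
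\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the supremum of the Bergman kernel of the space of Saito--Kurokawa lifts of even weight $k\ge4$ and square-free level $N$ has the exact order $k^{5/2}N^{-3/2}$, with absolute implied constants. For fixed weight and prime level $p$, Anamby and Das had placed it between $p^{-2}$ and $p^{-1+\epsilon}$, and they conjectured the order $k^{5/2}N^{-2}$ in general. That conjecture is therefore false. We also find the exact order $k^2N^{1/2}$ for Jacobi cusp forms of index $1$, and we disprove the accompanying conjectures on individual newforms. The main step is a mean square estimate for sums over the vectors of given norm in a lattice of signature $(2,3)$.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how large an $L^2$-normalized Saito--Kurokawa lift (SK lift in short) can be. Let $k$ be even and $N$ square-free. The space $\SK(N)$ is spanned by the Siegel cusp forms of weight $k$ on $\Gamma_0^{(2)}(N)$ which are Hecke eigenforms away from $N$, with spinor $L$-function $\zeta(s+1/2)\zeta(s-1/2)L(f,s)$ away from $N$. Here $f$ is a newform of weight $2k-2$ and level dividing $N$. Put $\norm F_\infty=\sup_{Z\in\h_2}\det(Y)^{k/2}|F(Z)|$, where $Y=\im Z$. Following Anamby and Das \cite{AD2}, the \emph{size} of the space is the supremum of its Bergman kernel,
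\[
\sup(\SK(N)):=\sup_{Z\in\h_2}\sum_F\det(Y)^k|F(Z)|^2=\max_{0\ne F\in\SK(N)}\frac{\norm F_\infty^2}{\norm F^2}.
\]
The sum runs over an orthonormal basis. As in \cite{AD2}, Petersson norms are not divided by the volume.

\subsection{Some background}
In level one, Blomer \cite{Bl} bounded individual SK eigenforms under the Lindel\"of hypothesis. Anamby and Das \cite[Theorem 1.1]{AD1} proved $k^{5/2}\ll\sup(\SK(1))\ll k^{5/2+\epsilon}$ for large $k$, and asked whether the $\epsilon$ can be removed. They took up the level aspect in \cite[Theorem 1.8]{AD2}, where they obtained, for even $k>5$ and primes $p$,
\begin{equation}\label{old}
p^{-2}\ll_k\sup(\SK(p))\ll_{k,\epsilon}p^{-1+\epsilon}.
\end{equation}
We know of no improvement of either side. Their Conjecture 1.9 predicts that $\sup(\SK(N))\asymp k^{5/2}N^{-2}$ for all even $k\ge4$.

\subsection{Size of spaces of SK lifts}
Our main result improves both sides of \eqref{old} until they meet, and it is uniform in the weight.

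\begin{thm}\label{thmsk}
Let $k\ge4$ be even and $N$ square-free, with $\SK(N)\neq0$. Then
\[
\sup(\SK(N))\asymp k^{5/2}N^{-3/2},
\]
and the implied constants are absolute.
\end{thm}

Thus \cite[Conjecture 1.9]{AD2} fails for every even $k\ge4$. For fixed $k$, the quantity $N^{-2}$ is the order of the average of the Bergman kernel, and its peaks are higher by a factor $N^{1/2}$. The case $N=1$ answers the question from \cite{AD1}.

\subsection{Size of Jacobi forms of index 1}
For $\phi\in J^{cusp}_{k,1}(N)$ put $\widetilde\phi=v^{k/2}\exp(-2\pi y^2/v)|\phi(\tau,z)|$, where $v=\im\tau$ and $y=\im z$. Let $\norm\phi_\infty=\sup\widetilde\phi$ and define the size of the space as above. By \cite[Theorem 1.4]{AD2} it lies between $1$ and $N^{1/2}$ for fixed $k$, and \cite[Conjecture 1.5]{AD2} predicts the first value. The second is the true one.

\begin{thm}\label{thmjac}
Let $k\ge4$ be even and $N$ square-free, with $J^{cusp}_{k,1}(N)\ne0$. Then $\sup(J^{cusp}_{k,1}(N))\asymp k^2N^{1/2}$, with absolute implied constants.
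\end{thm}

\subsection{Individual forms}
Theorem \ref{thmsk} gives $\norm F_\infty\ll k^{5/4}N^{-3/4}\norm F$ for every SK lift. For $L^2$-normalized newforms, Conjectures 1.10 and 1.7 of \cite{AD2} predict $\norm F_\infty\ll_kN^{-3/2}$ and $\norm\phi_\infty\ll_{k,\epsilon}N^{-1/2+\epsilon}$. These fail as well.

\begin{cor}\label{cornew}
Let $k\ge4$ be even and let $p$ be a prime, large in terms of $k$. There are $L^2$-normalized newforms $F\in\SK(p)$ and $\phi\in J^{cusp}_{k,1}(p)$ with $\norm F_\infty\gg_kp^{-5/4}$ and $\norm\phi_\infty\gg_kp^{-1/4}$.
\end{cor}

We do not determine the true size of a single newform, and we do not treat $k=2$.

\subsection{Discussion about the proofs}
The large values come from a Jacobi Poincar\'e series attached to the cusp $0$, which has width $N$. Producing large values from one Fourier coefficient is a familiar device, see \cite{Te,DK,AD2}. In \cite{AD2} it is applied at the cusp $\infty$.

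For the upper bound, let $\LL_N$ be the Eichler--Zagier--Ibukiyama (EZI) lift. The functional $\phi\mapsto\LL_N\phi(Z)$ is represented by a Jacobi form $\Omega_Z$, whose Fourier coefficients are sums over lattice vectors of fixed norm (Section \ref{sec:geom}). This is a version of the holomorphic kernel of Zagier, Oda and Rallis--Schiffmann \cite{Za,Od,RS}. The strategy of bounding sup-norms through the $L^2$-norm of a theta kernel, and hence through pairs of vectors of equal norm, is taken from Khayutin, Nelson and Steiner \cite{KhS,KNS}. As in \cite{BM,KNS}, we control successive minima by discriminants.

The count is carried out in Section \ref{sec:count}. If the lattice has a very dense plane, we slice the quadric into conics. Otherwise we count orthogonal pairs of vectors by duality. Cancellation along the lines of the quadric makes the result uniform in $Z$, so that $\h_2$ need not be cut into regions.

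Two more points are needed to lose nothing when $N$ has many prime factors. The norm of $\LL_N\phi$ involves local factors $1\pm1/p$ (Section \ref{sec:inner}), which could cost $\log\log N$. We remove them by showing that $\Omega_Z$ is concentrated high in the wide cusps (Section \ref{sec:mass}). The oldforms which are not EZI lifts are then handled by M\"obius inversion (Section \ref{sec:final}).

\section{Notations and preliminaries}
Throughout, $k\ge4$ is even and $N$ is square-free. We put
\[
\kappa=k-\tfrac12,\qquad \iota_N=\prod_{p|N}(p+1),\qquad \CC=\frac{\Gamma(k)}{(4\pi)^k},\qquad \KK_N=k^{5/2}N^{1/2}.
\]
We write $\ee(x)=\exp(2\pi ix)$, $Z=\smat\tau zz{\tau'}$ and $\tau=u+iv$. The letter $e$ is reserved for divisors of $N$. The notation $m\sim X$ means $X\le m<2X$, and $\sigma_0$ is the divisor function. Implied constants depend at most on $\epsilon$ unless indicated otherwise.

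\subsection{Jacobi forms of higher level}
Let $J(N)=J_{k,1}^{cusp}(N)$. The Fourier coefficients of $\phi\in J(N)$ are written $c_\phi(D)$, where $D=4n-r^2$. Let $\theta_\mu=\sum_{r\equiv\mu\,(2)}\ee(r^2\tau/4+rz)$. For any function $\psi=h_0(\tau)\theta_0+h_1(\tau)\theta_1$ put
\[
H_\psi=v^{\kappa/2}(|h_0|^2+|h_1|^2)^{1/2}.
\]
Then $H_{\psi|\gamma}=H_\psi\circ\gamma$ for $\gamma\in\SL$. We take $\norm\phi^2=\int_{\Gamma_0(N)\backslash\h}H_\phi^2\,d\mu$, with $d\mu=v^{-2}du\,dv$. This is the usual Petersson norm up to an absolute constant \cite[Theorem 5.3]{EZ}.

For $N=ew$ choose $\sigma_e\in\SL$ such that $\sigma_e^{-1}=\smat a*c*$ has $w|a$ and $e|c$. These matrices represent the cusps of $\Gamma_0(N)$, and $\sigma_e\infty$ has width $w$. We have
\[
\phi|\sigma_e=\sum_{m>0}c_{\phi,e}(m)\psi_{e,m},\qquad
\psi_{e,m}=\sum_{\substack{n\in w^{-1}\Z,\ r\in\Z\\ N(4n-r^2)=m}}\ee(n\tau+rz).
\]
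Only those $m$ are included for which the last sum is not empty. They are multiples of $e$. Since $4\nmid w$, they determine the parity $\mu$ of $r$, and $\psi_{e,m}=\ee(m\tau/4N)\theta_\mu$. With $U_w=\pm\smat1{w\Z}01$, the Poincar\'e series
\[
P_{e,m}=\sum_{\gamma\in U_w\backslash\sigma_e^{-1}\Gamma_0(N)}\psi_{e,m}|\gamma
\]
lies in $J(N)$. The double series over $\gamma$ and $r$ converges absolutely, by comparison with an Eisenstein series of exponent $(k-1)/2>1$. Unfolding gives
\begin{equation}\label{poin}
\langle\phi,P_{e,m}\rangle=\beta_{e,m}c_{\phi,e}(m),\qquad \beta_{e,m}=w\,\Gamma(\kappa-1)(N/\pi m)^{\kappa-1}.
\end{equation}

\subsection{EZI lifts and SK lifts}
Let $\Delta_N$ be the set of integral matrices $g=\smat abcd$ with $l=\det g>0$, $N|c$ and $(a,N)=1$. The EZI lift \cite{EZ,Ib} of $\phi\in J(N)$ is
\begin{equation}\label{ezi}
\LL_N\phi=\sum_{l\ge1}(\phi|V_l)\,\ee(l\tau')=\sum_{g\in\Gamma_0(N)\backslash\Delta_N}\frac{l^{k-1}}{(c\tau+d)^k}\,\ee\Big(l\tau'-\frac{lcz^2}{c\tau+d}\Big)\phi\Big(g\tau,\frac{lz}{c\tau+d}\Big).
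\end{equation}
The map $\LL_N$ embeds $J(N)$ in $\SK(N)$.

\begin{lem}\label{span}
Every $F\in\SK(N)$ can be written as
\begin{equation}\label{Fdec}
F(Z)=\sum_{t|N}t^{k-1}(\LL_{N/t}\phi_t)(tZ),\qquad\phi_t\in J(N/t).
\end{equation}
With $c_t=c_{\phi_t}$, its Fourier coefficients are
\begin{equation}\label{Fcoef}
A_F(n,r,l)=\sum_{d|(n,r,l)}d^{k-1}c_{(d,N)}\big((4nl-r^2)/d^2\big).
\end{equation}
\end{lem}

\begin{proof}
By \cite[Lemma 4.1, Corollary 4.10]{AD2} (see also \cite{Sch}), $\SK(N)$ is spanned by the forms $(\LL_{N'}\phi)(dZ)|U_S(d')$ with $N'dd'|N$ and $\phi\in J(N')$. Here $U_S(d')$ replaces $A_F(T)$ by $A_F(d'T)$. For $p\nmid N'$, a comparison of Fourier coefficients gives
\[
\LL_{N'}\phi=\LL_{N'p}\phi+p^{k-1}(\LL_{N'}\phi)(pZ),\qquad
(\LL_{N'}\phi)|U_S(p)=\LL_{N'p}(\phi|U_J(p))+p^{k-1}\LL_{N'}\phi,
\]
where $\phi|U_J(p)\in J(N'p)$ has coefficients $c_\phi(p^2D)$. Applying these identities one prime at a time gives \eqref{Fdec}. Formula \eqref{Fcoef} follows from the Fourier expansion of $V_l$.
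\end{proof}

\subsection{Mean values}
For a sequence $\xi$ on the positive integers $D\equiv0,3\pmod 4$, extended by zero, put
\[
\E[\xi]=\lim_{v\to0}v^\kappa\sum_D\xi(D)\exp(-\pi Dv).
\]
We use this when $\xi$ is a periodic function, or a uniform limit of such, times $c\,\overline{c'}$, where $c,c'$ are coefficients of cusp forms of weight $\kappa$ on congruence subgroups. The limit then exists because closed horocycles equidistribute \cite{Sa}. We have
\begin{equation}\label{mean}
\langle\phi,\phi'\rangle=\tfrac\pi3\,\iota_N\,\E[c_\phi\overline{c_{\phi'}}],\qquad \E[\xi(D/t^2)]=t^{-2\kappa}\E[\xi].
\end{equation}
In particular $\E[\xi(t^2D)]\le t^{2\kappa}\E[\xi]$ if $\xi\ge0$.

\subsection{Lattices}
We use the following standard facts from the geometry of numbers \cite{Ca}. Let $\Lambda$ be a Euclidean lattice of bounded rank, with successive minima $\lambda_i$ attained at independent vectors $v_i$.
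\begin{enumerate}
\item[(L1)] The ball of radius $R$ contains $\asymp\prod_i\max(1,R/\lambda_i)$ lattice points. Those in a given $s$-dimensional subspace are bounded, up to a constant, by the product of the first $s$ factors.
\item[(L2)] If $\Pi=\Lambda\cap(\R v_1+\R v_2)$, the minima of $\Lambda/\Pi$ are $\asymp\lambda_3,\lambda_4,\dots$. The first minimum of $\bigwedge^2\Lambda$ is $\asymp\lambda_1\lambda_2$.
\item[(L3)] For a rational subspace $U$ one has $\covol(\Lambda\cap U)=\covol(\Lambda)\covol(\Lambda^*\cap U^\perp)$, where $\Lambda^*$ is the dual lattice.
\end{enumerate}

\section{Inner product relations}\label{sec:inner}
Let $\chi_p(D)=\big(\frac{-D}p\big)$ for odd $p$, and $\chi_2=0$. Define the weights
\[
\omega_N^\pm(D)=\prod_{p|N}\Big(1\pm\frac{\chi_p(D)}p\Big),\qquad
\omega_N^*(D)=\prod_{p|N}\Big(1+\frac{\chi_p(D)+1_{p|D}}p\Big).
\]
Note that $\omega_N^+\omega_N^-\asymp1$. For $F$ as in \eqref{Fdec} and $t|N^\infty$ put
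\begin{equation}\label{at}
a_t(D)=\sum_{d|t}d^{k-1}c_{(d,N)}(Dt^2/d^2).
\end{equation}
This is the Fourier coefficient of $F$ at $t$ times a primitive form of discriminant $-D$.

\begin{prop}\label{norm}
We have
\begin{equation}\label{norm1}
\norm F^2\asymp\CC N^2\iota_N\sum_{t|N^\infty}t^{-2k}\,\E[\omega_N^+|a_t|^2].
\end{equation}
Moreover, for $\phi\in J(N)$,
\begin{equation}\label{norm2}
\norm{\LL_N\phi}^2\ll\CC N^2\iota_N\,\E[\omega_N^*|c_\phi|^2].
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi=(\phi_t)\in\bigoplus_{t|N}J(N/t)$, and let $S_l\Phi$ be the $l$-th Fourier--Jacobi coefficient of $F$, with its usual Petersson norm at level $N$. The residue formula of Kohnen and Skoruppa \cite{KS} reads in level $N$ (see \cite[Section 7]{AD2})
\begin{equation}\label{res}
\norm F^2=\mathrm{const}\cdot\CC\prod_{p|N}(p^2+1)\cdot\Res_{s=k}\sum_{l\ge1}\norm{S_l\Phi}^2l^{-s},
\end{equation}
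with an absolute constant. The product is $[\mathrm{Sp}_2(\Z):\Gamma_0^{(2)}(N)]/\iota_N$. It appears because the Klingen--Eisenstein series of level $N$ has constant residue, and its trace is $\iota_N$ times the series of level one.

\emph{Primes not dividing $N$.} Let $l|N^\infty$ and $(l',N)=1$. By \eqref{Fcoef} we have $S_{ll'}=V_{l'}S_l$. The operators $S_l,S_l^*$ are given by double cosets of the Jacobi group supported at the primes dividing $N$. The operators $V_{l'},V_{l'}^*$ and the Hecke operator $T_J(l')$ are given by double cosets supported at the primes dividing $l'$. Double cosets with disjoint supports commute. Hence $S_{ll'}^*S_{ll'}=(S_l^*S_l)(V_{l'}^*V_{l'})$, and $S_l^*S_l$ commutes with $T_J(l')$. In index one,
\[
V_{l'}^*V_{l'}=\sum_{d|l'}d^{k-1}\prod_{p|d}(1+p^{-1})\,T_J(l'/d)
\]
by \cite{KS}. This identity involves only the primes dividing $l'$, and so holds in every level prime to $l'$; cf.\ \cite[Proposition 4.6]{AB}, which we need only in this case.

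Split $\Phi=\sum_f\Phi_f$ into joint eigenvectors of the $T_J(l')$ with distinct systems of eigenvalues. By the Shimura correspondence these systems belong to cusp forms $f$ of weight $2k-2$. For fixed $l$ the $S_l\Phi_f$ are orthogonal, and
\[
\sum_{(l',N)=1}\frac{\norm{S_{ll'}\Phi}^2}{l'^s}=\sum_f\norm{S_l\Phi_f}^2\,\frac{\zeta^N(s-k+1)\,\zeta^N(s-k+2)\,L^N(f,s-k+\frac32)}{\zeta^N(2s-2k+4)}.
\]
The superscript removes the Euler factors at $p|N$. Deligne's bound gives $L^N(f,3/2)\asymp1$. So the residue in \eqref{res} is
\begin{equation}\label{res2}
\asymp\prod_{p|N}(1-p^{-1})\sum_{l|N^\infty}l^{-k}\norm{S_l\Phi}^2.
\end{equation}

\emph{Primes dividing $N$.} The theta decomposition in index $l$ \cite[Theorem 5.3]{EZ} and equidistribution give, as in \eqref{mean},
\[
\norm{S_l\Phi}^2=\mathrm{const}\cdot\iota_N\,l^{k-1}\,\E\bigg[\sum_{\substack{r\bmod2l\\ r^2\equiv-D\,(4l)}}\Big|A_F\Big(\frac{r^2+D}{4l},r,l\Big)\Big|^2\bigg].
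\]
Sort the triples $(n,r,l)$ by their content $t$ and use \eqref{mean}. Then \eqref{res2} becomes a constant times $\iota_N\sum_{t|N^\infty}t^{-2k}\E[\rho|a_t|^2]$, where
\[
\rho=\prod_{p|N}\rho_p,\qquad\rho_p(D)=(1-p^{-1})\sum_{j\ge0}p^{-j}\,\#\{\text{primitive }(n,r\bmod2p^j,p^j)\text{ with }4np^j-r^2=D\}.
\]
The counts are $O(p^{j/2})$. So the series converges uniformly in $D$, and $\rho_p\asymp1$. Let $p$ be odd. If $p\nmid D$, the count is $1+\chi_p(D)$ for $j\ge1$, and $\rho_p=1+\chi_p(D)/p$. If $p|D$, the term of index $j\ge1$ is the measure of the set of $r\in p\Z_p$ with $\mathrm{ord}_p(r^2+D)=j$. These terms add up to $1/p$, and $\rho_p=1-p^{-2}$. Hence $\rho\asymp\omega_N^+$, which proves \eqref{norm1}.

For $F=\LL_N\phi$ we have $a_t(D)=c_\phi(Dt^2)$. By \eqref{mean}, the $t$-th term in \eqref{norm1} is the mean of $t^{-1}1_{t^2|D}\,\omega_N^+(D/t^2)|c_\phi(D)|^2$. These weights add up to
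\[
\prod_{p|N}\Big(1+\frac{\chi_p(D)+1_{p^2|D}}p+O(p^{-2})\Big)\ll\omega_N^*(D).\qedhere
\]
\end{proof}

\section{The geometric side}\label{sec:geom}
For $Z\in\h_2$ define $\Omega_Z\in J(N)$ by
\begin{equation}\label{omega}
\langle\phi,\Omega_Z\rangle=\CC^{-1/2}\det(Y)^{k/2}\,\LL_N\phi(Z)\qquad(\phi\in J(N)).
\end{equation}
We compute its Fourier coefficients at all cusps. On $V=\R^5$ put
\[
Q(x)=N(4x_2x_4-x_3^2)-4x_1x_5,\qquad x(Z)=x_1\det Z+x_2\tau+x_3z+x_4\tau'+x_5/N.
\]
Let $(\ ,\ )$ be the symmetric bilinear form with $(x,x)=Q(x)$. It has signature $(2,3)$ and is integral on $M=\Z^5$. With $x_+=(N/\det Y)^{1/2}x(Z)\in\mathbf C$ we have
\[
Q(x)=|x_+|^2-|x_-|^2
\]
for a linear map $x\mapsto x_-\in\R^3$. For $Z=i1_2$ one takes $x_-=\sqrt N(x_1+x_5/N,\,x_2-x_4,\,x_3)$. The general case follows by a real substitution $Z\mapsto UZU^t+S$.

For $Q(x)>0$ put $f(x)=(\sqrt{Q(x)}/x_+)^k$. For a sublattice $\Lambda\subset M$ and $m\ge1$ let
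\[
G_m(\Lambda)=\sum_{x\in\Lambda,\ Q(x)=m}f(x),\qquad
G^\sharp_{e,m}=\frac1e\sum_{\substack{x\in M,\ Q(x)=m\\ \gcd(x_1,N)=e}}r_e(x_5)f(x),
\]
where $r_e(b)=\sum_{a\in(\Z/e\Z)^\times}\ee(ab/e)$ is the Ramanujan sum. These series converge absolutely, since $Q(x)=m$ has $O_{m,N}(T^{3+\epsilon})$ integral solutions of height at most $T$.

\begin{prop}\label{geom}
We have $\beta_{e,m}|c_{\Omega_Z,e}(m)|^2\asymp k^{3/2}N^{1/2}\,e\,m^{-3/2}|G^\sharp_{e,m}|^2$.
\end{prop}

\begin{proof}
We use a two-variable form of the Lipschitz formula. Let $(c,d)\in\Z^2$ be non-zero, let $\im\xi>0$, and let $\alpha,\beta$ be real with $w(\alpha d-\beta c)\in\Z$. Then
\begin{equation}\label{lip}
\sum_{\substack{(a,b)\in\Z^2/\Z w(c,d)\\ l=ad-bc>0}}l^{k-1}\ee(l\xi+\alpha b-\beta a)=\frac{w\,\Gamma(k)}{(2\pi i)^k}\sum_{\substack{s\in\R\\(\alpha,\beta)+s(c,d)\in\Z^2}}(\xi+s)^{-k}.
\end{equation}
Indeed, after a change of basis in $\SL$ we may take $(c,d)=(0,t)$ with $t>0$. The sum over $b$ is then $wt\,1_{\alpha\in\Z}$, and the sum over $a$ is the usual Lipschitz formula.

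Now insert $P_{e,m}$ in \eqref{ezi}. We get an absolutely convergent sum over the pairs $(n,r)$ in $\psi_{e,m}$ and over $g\in U_w\backslash\sigma_e^{-1}\Delta_N$. The set $\sigma_e^{-1}\Delta_N$ consists of the integral matrices with $l>0$, $\gcd(a,N)=w$ and $\gcd(c,N)=e$. We detect the condition on $a$ by
\[
1_{\gcd(a,N)=w}=\frac1N\sum_{B\bmod N}r_e(B)\,\ee(aB/N).
\]
Fix $n,r,c,d,B$, and put $j=c\tau+d$. Choose real $\alpha,\beta$ with $\alpha d-\beta c=n$. Then $n\,g\tau=l(\alpha\tau+\beta)/j+\alpha b-\beta a$. So the term belonging to $g$ is $N^{-1}r_e(B)$ times
\[
j^{-k}\,l^{k-1}\,\ee\big(l\xi+\alpha b-(\beta-B/N)a\big),\qquad j\xi=c\det Z+\alpha\tau+rz+d\tau'+\beta.
\]
Absolute convergence forces $\im\xi>0$. Since $wn\in\Z$ and $e|c$, we can apply \eqref{lip} with $\beta-B/N$ in place of $\beta$. On the right we have $j(\xi+s)=x(Z)$ for $x=(c,\alpha+sc,r,d,N(\beta+sd))$. These are exactly the $x\in M$ with the given $x_1,x_3,x_4$ for which $Q(x)=m$ and $x_5\equiv B\pmod N$. We sum over the remaining variables and divide by $2$ for $\pm1\in U_w$. This gives
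\[
\det(Y)^{k/2}\,\LL_NP_{e,m}(Z)=\frac{\Gamma(k)}{2(2\pi i)^k}\Big(\frac Nm\Big)^{k/2}G^\sharp_{e,m}.
\]
By \eqref{poin} and \eqref{omega},
\[
\beta_{e,m}|c_{\Omega_Z,e}(m)|^2=\frac{|\langle P_{e,m},\Omega_Z\rangle|^2}{\beta_{e,m}}=\frac{\Gamma(k)}{4\pi^{3/2}\Gamma(k-3/2)}\cdot\frac{N^{1/2}e}{m^{3/2}}\,|G_{e,m}^\sharp|^2.\qedhere
\]
\end{proof}

\section{The counting argument}\label{sec:count}
For $x\in M$ let $e(x)=\gcd(x_1,x_5,N)$, and let $M_e=\{x\in M:e\mid e(x)\}$. This section proves the following estimate. Here $u,v,y$ denote vectors.

\begin{prop}\label{ms}
Let $X\ge1/2$ and $\Xi=1+X/kN$. Uniformly in $Z\in\h_2$,
\[
\sum_{e|N}e\sum_{m\sim X}|G_m(M_e)|^2\ll kX^{3/2-1/200}\,\Xi^4.
\]
\end{prop}

\subsection{Gram determinants}
We use the two Euclidean norms
\[
|x|^2=|x_+|^2+|x_-|^2,\qquad\norm x^2=|x_+|^2+k|x_-|^2.
\]
Minima and covolumes refer to $\norm\cdot$ unless stated otherwise. Orthogonality, radicals and degeneracy refer to $(\ ,\ )$. Note that $|(x,y)|\le\norm x\norm y$. Call $x$ \emph{positive} if $Q(x)>0$. Then $x^\perp$ has signature $(1,3)$, and so contains no totally isotropic plane.

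Let $k_0=\min(k,6)$. If $Q(x)=m>0$ and $s=k|x_-|^2/m$, then $\norm x^2\le m(1+2s)$. Hence
\begin{equation}\label{decay}
|f(x)|=(1+s/k)^{-k/2}\le(1+s/k_0)^{-k_0/2}\ll(\sqrt m/\norm x)^{k_0}.
\end{equation}
For $R>0$ put
\[
E_R=\{x:\norm x\le R\},\qquad\theta=R/\sqrt{kN},\qquad\Theta=1+\theta,\qquad n=R^2\Theta^3.
\]

Modulo each $p|N$ the form has rank at most $2$ on $M$. So the Gram determinant of $r\ge2$ vectors of $M$ is divisible by $N^{r-2}$. Since $(M_e,M)\subset e\Z$, it is divisible by $e^2N^{r-2}$ if the vectors lie in $M_e$. On the other hand, the eigenvalues of the form relative to $\norm\cdot$ are $1,1,-1/k,-1/k,-1/k$. By Hadamard's inequality, the Gram determinant of $y_1,\dots,y_r\in V$ is at most $k^{2-r}\prod\norm{y_i}^2$ in absolute value. Therefore
\begin{equation}\label{gram}
e\prod_{i\le r}\frac R{\norm{y_i}}\le R^2\theta^{r-2}\quad\text{if $r\ge2$ and $\det((y_i,y_j))$ is a non-zero multiple of $e^2N^{r-2}$.}
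\end{equation}
For $r=1$ we have instead $eR/\norm y\le R\norm y\le R^2$, if $y\in E_R$ and $Q(y)$ is a non-zero multiple of $e$.

\begin{lem}\label{points}
Let $W$ be a non-degenerate subspace spanned by vectors of $M\cap E_R$. For each $e|N$, the set $M_e\cap W\cap E_R$ has $O(n/e)$ non-zero elements.
\end{lem}

\begin{proof}
Let $U\ne0$ be the span of this set. Let $g_1,\dots,g_s\in E_R$ realize the minima of $M_e\cap U$, and let the radical $U_0$ of $U$ have dimension $j$. By the hypothesis on $W$, there are $y_1,\dots,y_j\in M\cap E_R$ which pair non-degenerately with $U_0$.

Take a basis of $M_e\cap U$ extending one of $M_e\cap U_0$, and adjoin the $y_i$. The Gram determinant is $\pm\det(A)^2\det(A')\ne0$, where $A$ is the $j\times j$ pairing matrix and $A'$ is the Gram matrix of $U/U_0$. It is divisible by $e^{2j}e^{s-j}$. For $s+j\ge2$, the Gram determinant of the $g_i$ and $y_i$ is thus a non-zero multiple of $e^2N^{s+j-2}$. By \eqref{gram} and the remark after it, $e\prod_iR/\norm{g_i}\le n$. Now use (L1).
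\end{proof}

\subsection{Lines and conics}
\begin{lem}\label{lines}
Suppose that $Q=m>0$ on the line $x+\R v$. Let $\bb$ be the set $x+\Z v$ with at most two points removed. Then $\sum_{y\in\bb}f(y)\ll\sqrt k\,\max_{y\in\bb}|f(y)|$.
\end{lem}

\begin{proof}
The vector $v$ is isotropic, so $v_+\ne0$. Also $y_+$ never vanishes on the line. Up to a constant factor we are therefore summing $g(t)=(t+ih)^{-k}$, with $h\neq0$ real, over a translate of $\Z$. Some point with $|t|\le2$ is present.

Let $|h|\ge\sqrt k$. Then the maximum is $\asymp|h|^{-k}$. Since $\int_\R g=0$, the complete sum is bounded by $\int_\R|g'|\ll\sqrt k\,|h|^{-k}$. The removed terms are $O(|h|^{-k})$.

Let $|h|<\sqrt k$. For $|t|>3$, the ratio of $|g(t)|$ to the maximum is at most $(1+(t^2-4)/(k+4))^{-k/2}\ll t^{-4}$. So the trivial estimate suffices.
\end{proof}

\begin{lem}\label{conics}
Let $K$ be a lattice with an integral symmetric bilinear form whose $3\times3$ Gram determinants are divisible by $N$. Let $\Pi\subset K$ have rank two, and let $x\in K$. Assume that the conic $Q=m$ in $x+\R\Pi$ contains no line. Let $S\ne\emptyset$ be a set of points of $x+\Pi$ on it, with $|(y,y')|\le R^2$ and $|Q(y-y')|\le L^2$ for all $y,y'\in S$.
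\begin{enumerate}
\item[(i)] If $\Pi$ is non-degenerate, then $\#S\ll(1+R)^\epsilon$.
\item[(ii)] Otherwise $\Pi=\Z v+\Z u$, with $v$ in the radical of $\Pi$, $Q(u)\ne0$ and $a=(x,v)\ne0$. Put $T=L|Q(u)|^{-1/2}$. For every square-free $q|a$ prime to $Q(u)$,
\[
\#S\ll\sigma_0(q)(1+T/q).
\]
The number $N'=N/\gcd(N,Q(u))$ divides $a$, and so $\#S\ll\sigma_0(N)(1+L/\sqrt N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $S$ contains three points $y_0,y_1,y_2$. They are not collinear. Let $A$ be the adjugate of the Gram matrix of $y_1-y_0$ and $y_2-y_0$. A point $y\in S$ is determined by the integer vector $\xi(y)=((y,y_i-y_0))_{i=1,2}$, and the conic is $A[\xi(y)]=A[\xi(y_0)]$. The right side is not zero, since the conic is neither a point nor a pair of lines. All entries of $A$ and $\xi$ are $O(R^2)$. The divisor bound for binary quadratic equations \cite[Lemma 3.5]{VW} gives the claim.

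(ii) If $Q(u)=0$ or $a=0$, the conic would contain a line. Fix $y_0\in S$ and write $y=y_0+sv+tu$. Then
\[
2as+Q(u)t^2+2(y_0,u)t=0,\qquad Q(y-y_0)=t^2Q(u).
\]
So $t$ determines $y$, we have $|t|\le T$, and $t$ lies in at most $\sigma_0(q)$ classes modulo $q$. The Gram determinant of $y_0,v,u$ is $-a^2Q(u)$, whence $N'|a$. Finally, $|Q(u)|\ge N/N'$ gives $T/N'\le L/\sqrt N$.
\end{proof}

\subsection{Decomposition into blocks}\label{blocks}
Fix $e|N$ and put $\Lambda=M_e$, with minima $\lambda_i$ attained at $v_i$. Let $\Pi=\Lambda\cap(\R v_1+\R v_2)$. The spaces $W_R=\mathrm{span}(\Lambda\cap E_R)$ increase with $R$. Let $W'$ be the largest degenerate one, or $0$ if there is none. We partition the positive vectors of $\Lambda$ into \emph{blocks}, on each of which $Q$ is constant.

\emph{Degenerate blocks.} If $W'$ contains a positive vector, its radical is spanned by one primitive vector $v\in\Lambda$. The blocks in $W'$ are the sets $x+\Z v$.

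\emph{Non-degenerate blocks.} The vectors outside $W'$ are first sorted by their coset modulo $\Pi$ and by $m=Q(x)$. Each class lies on a conic. This conic is not the whole plane, since $x^\perp$ contains no totally isotropic plane. If the conic contains no line, each vector is a block by itself. Otherwise it consists of one or two lines, and the vectors on each line form a block, a common point being given to one of them. A line not contained in $W'$ meets $W'$ at most once. So every block is a single point or is as in Lemma \ref{lines}.

Define
\[
\nu_{e,R}(m)=\sum_{\bb:\ Q(\bb)=m}\min\big(\sqrt k,\#(\bb\cap E_R)\big),\qquad \mathcal S(R)=\sum_{e|N}e\sum_{m\sim X}\nu_{e,R}(m)^2.
\]
From now on $R$ runs through the numbers $2^j\sqrt X$, $j\ge0$. We claim that, for $m\sim X$,
\begin{equation}\label{dyadic}
G_m(M_e)\ll\sum_R(\sqrt X/R)^{k_0}\nu_{e,R}(m).
\end{equation}
For a block $\bb$ let $R_1$ be the least $R$ such that $\bb$ meets $E_{R/2}$. On a line, $\norm\cdot^2$ is a non-negative quadratic polynomial. Hence $\#(\bb\cap E_R)\ll(R/R_1)\#(\bb\cap E_{R_1})$ for $R\ge R_1$. By \eqref{decay}, the sum over $\bb$ is $\ll(\sqrt X/R_1)^{k_0}\#(\bb\cap E_{R_1})$. By Lemma \ref{lines} it is also $\ll(\sqrt X/R_1)^{k_0}\sqrt k$. This proves \eqref{dyadic}.

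Put $\delta=1/50$. In the next subsections we show that
\begin{equation}\label{goal}
\mathcal S(R)\ll k\,\Xi\,R^{3-\delta+\epsilon}\,\Theta^{j},\qquad j=5\text{ if }k=4,\quad j=6\text{ if }k\ge6.
\end{equation}
This implies Proposition \ref{ms}. Indeed $j\le2k_0-3$, and
\begin{equation}\label{Theta}
\Theta\ll\Xi^{1/2}R/\sqrt X.
\end{equation}
So \eqref{dyadic}, Minkowski's inequality and \eqref{goal} with $\epsilon=\delta/2$ bound the square root of the sum in the proposition by
\[
\sum_R(\sqrt X/R)^{k_0}\mathcal S(R)^{1/2}\ll k^{1/2}\,\Xi^2X^{3/4}\sum_RR^{-\delta/4}\ll k^{1/2}\,\Xi^2X^{3/4-\delta/8}.
\]

\subsection{Small radius}
Let $R<(kN)^{1/6}$. Here we cannot afford a factor $\sigma_0(N)$, so we treat all $e$ together. Let $W$ be the span of $M\cap E_R$. We may assume that it contains a positive vector. Let $K$ be the quotient of $M\cap W$ by its radical, with the quotient norm. By \eqref{gram} with $e=1$, any three or more vectors of $M\cap E_R$ have Gram determinant zero. So $K$ has rank at most $2$, and its discriminant $D_0$ satisfies $0<|D_0|\le R^4$.

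Two positive vectors $x,x'\in M_e\cap E_R$ with the same image in $K$ lie in the same block. For if $x\ne x'$, then $x-x'$ is in the radical of $W_R$, so $W_R\subset W'$. The radical vector $v$ of $W'$ and $x-x'$ span a totally isotropic subspace of $x^\perp$. Hence $x-x'\in\Z v$.

It follows that $\nu_{e,R}(m)/\sqrt k$ is at most the number of $y\in K$ with $Q(y)=m$, $\norm y\le R$ and $(y,K)\subset e\Z$. For each $m$ this is $O(R^\epsilon)$, by Lemma \ref{conics}(i).

To sum over $m$, write $e=e_1e_2$ with $e_1=\gcd(e,D_0)$. Then $y=e_2y'$, where $y'\in K$ is positive, $\norm{y'}\le R/e_2$ and $(y',K)\subset e_1\Z$. In particular $e_2\le R$. A subspace of $\R K$ containing a positive vector is non-degenerate. So \eqref{gram}, applied to shortest real lifts, and (L1) show that there are $O(R^2/e_1e_2^2)$ such $y'$. Therefore
\[
\mathcal S(R)\ll kR^\epsilon\sum_{e_1|D_0}\ \sum_{e_2\le R}\frac{R^2}{e_2}\ll kR^{2+\epsilon}.
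\]

In the rest of the section $R\ge(kN)^{1/6}$, so that $\sigma_0(N)\ll R^\epsilon$. It is then enough to bound the contribution of one $e$. Write $\nu_{e,R}=\nu'+\nu''$, where $\nu'$ comes from the degenerate blocks and $\nu''$ from the others.

\subsection{The degenerate blocks}
Let $K=(\Lambda\cap W')/\Z v$, with the quotient norm. It lies in $v^\perp/\R v$, which has signature $(1,2)$. Let $\mathcal T$ be the image of $\Lambda\cap W'\cap E_R$ in $K$. We may assume that $\mathcal T$ contains a positive vector. Its span is then non-degenerate, of dimension at most $3$. So \eqref{gram}, applied to shortest real lifts, and (L1) give $e\,\#\mathcal T\ll R^2\Theta$.

We bound the number of points of $\mathcal T$ with $Q=m$. There are at most two if the span is a line. Otherwise, by (L2), $\mathcal T$ meets $O((R^2\Theta)^{1/3})$ cosets of the plane of the first two minima. In signature $(1,2)$ the quadric $Q=m$ contains no line, so Lemma \ref{conics} applies to each coset. In case (ii) we have $Q(u)<0$, because $u$ is orthogonal to an isotropic vector. Hence $|Q(y-y')|\le|y_--y'_-|^2\le4R^2/k$ for lifts $y,y'\in E_R$. Each coset thus gives $O(R^\epsilon\Theta)$ points, and
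\[
e\sum_{m\sim X}\nu'(m)^2\ll kR^{8/3+\epsilon}\Theta^{7/3}.
\]
This is admissible for \eqref{goal}.

\subsection{The non-degenerate blocks: slicing}
We may assume that $\nu''\ne0$. Then $W=W_R$ is not contained in $W'$, and so it is non-degenerate. Put
\[
B_i=\max(1,R/\lambda_i),\qquad B=B_1B_2,\qquad C=B_3B_4B_5.
\]
By (L1) and Lemma \ref{points},
\begin{equation}\label{BC}
e\sum_m\nu''(m)\ll eBC\ll n.
\end{equation}
By (L2), $E_R$ meets $O(C)$ cosets of $\Pi$. A conic containing a line contributes at most $2\sqrt k$ to $\nu''(m)$. Any other conic contributes $O(R^\epsilon(1+R/\sqrt N))$, by Lemma \ref{conics} with $L=2R$. Thus $\nu''(m)\ll R^\epsilon\sqrt k\,\Theta C$. With \eqref{BC} this gives
\begin{equation}\label{slice}
e\sum_{m\sim X}\nu''(m)^2\ll\sqrt k\,R^{3-\delta+\epsilon}\Theta^6\qquad\text{if }C\le R^{1-\delta}\Theta^2.
\end{equation}

\subsection{The non-degenerate blocks: orthogonal pairs}
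\begin{lem}\label{pairs}
If $C>R^{1-\delta}\Theta^2$, then $e\sum_m\nu''(m)^2\ll kR^\epsilon(R^{3-\delta}\Theta^5+R^2\Theta^6)$.
\end{lem}

\begin{proof}
We have $B_2\ge C^{1/3}>1$. So \eqref{BC} gives
\begin{equation}\label{B}
eB\ll R^{1+\delta}\Theta,\qquad B_1\ll R^{2/3+2\delta}\Theta^{1/3}.
\end{equation}
If $Q(x)=Q(y)$, then $g=x+y$ and $h=x-y$ are orthogonal. It is therefore enough to bound $e$ times the number of orthogonal pairs with $g\in\Lambda\cap W\cap E_{2R}$ and $h\in\Lambda\cap E_{2R}$. There are $O(n/e)$ vectors $g$. Lemma \ref{points}, applied to all divisors of $N$, also gives
\begin{equation}\label{sume}
\sum_{g\ne0}e(g)\ll R^\epsilon n.
\end{equation}

For a rational subspace $U$ put $\dd(U)=R^{\dim U}/\covol(\Lambda\cap U)$. For $g\ne0$ let $U_g$ be the span of $\Lambda\cap g^\perp\cap E_{2R}$. By (L1), the number of $h$ belonging to $g$ is $O(\dd(U_g))$. We claim that, for $0\neq g\in\Lambda\cap U^\perp$,
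\begin{equation}\label{dual}
\dd(U)\ll k\theta\,e(g)\,\dd(U^\perp)\ \text{ if }\dim U=3,\qquad
\dd(U)\ll k\theta^3\,\frac{e(g)}e\,\dd(U^\perp)\ \text{ if }\dim U=4.
\end{equation}

To see this, let $s=\dim U^\perp$. The dual of $\Lambda$ for $(\ ,\ )$ contains, with index $16$, the lattice
\[
\Lambda'=\{x:\ x_1,x_5\in e^{-1}\Z,\ \ x_2,x_3,x_4\in N^{-1}\Z\}.
\]
The group $(\Lambda'\cap U^\perp)/(\Lambda\cap U^\perp)$ has $s$ generators and is killed by $eN$. If $p|N$ and $p\nmid e(g)$, then $g/p\notin\Lambda'$, so its $p$-part has order at most $p^{s-1}$. The order of the group is thus at most $e^sN^{s-1}e(g)$.

For the norm $|\cdot|$, the form identifies $V$ isometrically with its dual, and $\Lambda$ has covolume $4e^2N^{3/2}$. So (L3) gives
\[
\covol_{|\cdot|}(\Lambda\cap U)\gg e^{2-s}N^{5/2-s}e(g)^{-1}\covol_{|\cdot|}(\Lambda\cap U^\perp).
\]
Passing to $\norm\cdot$ multiplies the covolume on the left by at least $k^{(3-s)/2}$, and the one on the right by at most $k^{s/2}$. This proves \eqref{dual}.

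Put $\Delta=R^{2\delta}$, and call a rational plane $U$ \emph{dense} if $\dd(U)\ge B/\Delta$. A dense plane is determined by a vector of the rank $10$ lattice $\bigwedge^2\Lambda$ of length at most $\Delta\lambda_1\lambda_2$. By (L1) and (L2), there are $O(\Delta^{10})$ dense planes. We now distinguish five cases, and include the factor $e$ in each bound.

(1) The pairs with $g=0$ or $\dim U_g\le1$ give $O(nB_1)$.

(2) The pairs for which $U_g$ is a plane which is not dense give $O(nB/\Delta)$.

(3) The pairs for which $U_g^\perp$ is a plane which is not dense give $O(kR^\epsilon\theta\,n\,eB/\Delta)$, by \eqref{dual} and \eqref{sume}.

(4) If $U_g$ or $U_g^\perp$ is a dense plane, then one of $g,h$ lies in this plane and the other in its orthogonal complement. By (L1), each plane accounts for $O(B\cdot B_1B_2B_3)=O(B^{5/2})$ pairs. The total is $O(e\Delta^{10}B^{5/2})$.

(5) Let $\dim U_g=4$. Write $g$ as a multiple of a primitive $g_0\in\Lambda$, and apply \eqref{dual} to $g_0$. The contribution is
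\[
\ll k\theta^3\sum_{g_0}e(g_0)\,(R/\norm{g_0})^2.
\]
Fix $e'=e(g_0)$ and a range $R/\mu<\norm{g_0}\le2R/\mu$, where $\mu\ge1$ is a power of $2$. There are $O(R^\epsilon)$ choices. If two independent $g_0$ occur, then (L1) and Lemma \ref{points} bound their number by $O(\mu^{-2}\#(M_{e'}\cap W\cap E_{2R}))=O(n/e'\mu^2)$. They then add $O(n)$ to the sum. Otherwise there is only one pair $\pm g_0$. As $W$ is non-degenerate, $(g_0,y)\ne0$ for some $y\in\Lambda\cap E_R$. Hence $e'\le R\norm{g_0}$, and the term is at most $R^2B_1$. So this case gives $O(kR^\epsilon\Theta^3(n+R^2B_1))$.

Now insert \eqref{B}. Cases (2) and (3) give $kR^{3-\delta+\epsilon}\Theta^5$. Case (4) gives $R^{5/2+45\delta/2}\Theta^{5/2}$, and $5/2+45\delta/2<3-\delta$. Cases (1) and (5) give $kR^\epsilon(R^{8/3+2\delta}\Theta^{10/3}+R^2\Theta^6)$.
\end{proof}

Together with \eqref{slice}, this proves \eqref{goal} for $k\ge6$.

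\subsection{The weight four}
For $k=4$ we must save one more factor $\Theta$. We first show that
\begin{equation}\label{four}
\nu''(m)\ll R^\epsilon\big(C+\min(\theta^4,R\theta^2)\big).
\end{equation}
Only the conics in Lemma \ref{conics}(ii) need attention. We use its notation, with $L=2R$. If $\lambda_2>2R$ or $T\le N'$, each conic has $O(R^\epsilon)$ points in $E_R$, and we are done.

Otherwise $\norm v\ll R^3$, so that $|a|\ll R^4$. One of $v_1,v_2$ is not a multiple of $v$, whence $\lambda_3\ge\lambda_2\ge|Q(u)|^{1/2}$. The cosets of $\Pi$ with a given value of $a$ lie in an affine plane in $\Lambda/\Pi$. By (L2), $O(T^2)$ of them meet $E_R$.

We take for $q$ the product $q(a)$ of the primes dividing $a$ but not $Q(u)$. It is a multiple of $N'$. By Rankin's trick, each value of $q(a)$ arises from $O(R^\epsilon)$ integers $|a|\ll R^4$. So $\sum_a1/q(a)\ll R^\epsilon/N'$, and
\[
\nu''(m)\ll R^\epsilon(C+T^3/N').
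\]
From $|Q(u)|\ge N/N'$ we get $T\ll\theta\sqrt{N'}$. Since $N'<T$, this also gives $\sqrt{N'}\ll\theta$. Thus $T^3/N'\ll\theta^3\min(\theta,\sqrt N)$, which proves \eqref{four}.

Suppose that $\Theta\le R^{4/9}$. Then the bound of Lemma \ref{pairs} is $O(R^{3-\delta+\epsilon}\Theta^5)$. If instead $C\le R^{1-\delta}\Theta^2$, then \eqref{four} gives $\nu''(m)\ll R^{1-\delta+\epsilon}\Theta^2$, and \eqref{BC} leads to the same bound.

Suppose that $\Theta>R^{4/9}$. We have $C\le(BC)^{3/5}\ll n^{3/5}$, so \eqref{four} gives $\nu''(m)\ll R^{6/5+\epsilon}\Theta^{9/5}$. Only multiples $m$ of $e$ occur, and $X\ll\Xi R^2\Theta^{-2}$ by \eqref{Theta}. Hence
\[
e\sum_{m\sim X}\nu''(m)^2\ll\Xi\,R^{22/5+\epsilon}\Theta^{8/5}\le\Xi\,R^{3-1/9+\epsilon}\Theta^5.
\]
This completes the proof of \eqref{goal}, and of Proposition \ref{ms}.\qed

\section{The mass of the kernel}\label{sec:mass}
Put $\eta=1/250$. For $X>0$ let $\mathcal A_X$ be the set of $\tau\in\h$ such that
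\[
\im\tau/|c\tau+d|^2>N/X\quad\text{for some coprime $c,d$ with $\gcd(c,N)\le X$.}
\]
This set is $\Gamma_0(N)$-invariant and increases with $X$. It is empty for $X<1$ and equals $\h$ for $X\ge2N$.

\begin{lem}\label{conc}
For $X\ge1/2$ we have $\int_{\Gamma_0(N)\backslash(\h\smallsetminus\mathcal A_X)}H_{\Omega_Z}^2\,d\mu\ll\KK_NX^{-\eta}$. In particular $\norm{\Omega_Z}^2\ll\KK_N$.
\end{lem}

\begin{proof}
Let $M(e_2,e_1)=\{x\in M:e_2|x_1,\ e_1|x_5\}$. M\"obius inversion gives
\[
G^\sharp_{e,m}=\sum_{e_1|e}\ \sum_{e|e_2|N}\mu(e_2/e_1)\,\frac{e_1}e\,G_m(M(e_2,e_1)),
\]
and only the terms with $e_2|m$ can be non-zero. By Cauchy--Schwarz,
\[
\sum_{e|N}e|G^\sharp_{e,m}|^2\ll m^\epsilon\sum_{e_1t|N}e_1|G_m(M(e_1t,e_1))|^2.
\]
On dividing $x_1$ by $t$, we see that $G_m(M(e_1t,e_1))$ is the sum $G_{m/t}(M_{e_1})$ formed with the level $N/t$ and the point $tZ$. We apply Proposition \ref{ms} and sum over $t$. For $X'\ge1$ this gives
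\begin{equation}\label{sharp}
\sum_{e|N}e\sum_{m\sim X'}|G_{e,m}^\sharp|^2\ll kX'^{\,3/2-\eta}(1+X'/kN)^4.
\end{equation}

The domain of integration is covered by the sets $\sigma_e\{0\le u\le w,\ \sqrt3/2\le v\le v_e\}$, where $v_e=N/X$ for $e\le X$ and $v_e=\infty$ otherwise. By Parseval, the integral over such a set is
\[
\sum_m\beta_{e,m}|c_{\Omega_Z,e}(m)|^2\,I_{e,m}.
\]
Here $I_{e,m}$ is the measure of the interval $[\sqrt3\pi m/2N,\ \pi mv_e/N]$ for the density $t^{\kappa-2}\exp(-t)/\Gamma(\kappa-1)$.

The eighth moment of this probability density is $O(k^8)$, so $I_{e,m}\ll(1+m/kN)^{-8}$. The density is bounded, and $m\ge e$. So also $I_{e,m}\ll\min(1,m/X)$. We take the geometric mean of these bounds. By Proposition \ref{geom} and \eqref{sharp}, the total is
\[
\ll\KK_N\sum_{X'=1,2,4,\dots}X'^{-\eta}\min(1,X'/X)^{1/2}\ll\KK_NX^{-\eta}.\qedhere
\]
\end{proof}

This concentration makes the weights of Section \ref{sec:inner} harmless.

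\begin{prop}\label{weights}
Let $\omega$ be $\omega_N^-$ or $\omega_N^*$. Then $\iota_N\,\E[\omega\,|c_{\Omega_Z}|^2]\ll\KK_N$, uniformly in $Z$.
\end{prop}

\begin{proof}
Write $\omega=\prod_{p|N}(1+g_p/p)$, and $g_q=\prod_{p|q}g_p$ for $q|N$. The evaluation of Gauss sums gives $g_q(D)=\sum_{j\bmod q}\widehat g_q(j)\ee(jD/q)$ with $|\widehat g_q(j)|\le\sigma_0(q)q^{-1/2}$.

Fix $v>0$ and $X\ge1$. Let $b(u)=\sum_{D\in\Z}\widehat b(D)\ee(Du/4)$ be a function in $L^2(\R/4\Z,\mathbf C^2)$ which vanishes unless $u+iv\in\mathcal A_X$. We claim that
\begin{equation}\label{uncert}
\sum_D\omega(D)|\widehat b(D)|^2\ll\log(2X)\,\norm b_2^2.
\end{equation}
The primes $p\le8X^3$ contribute a factor $O(\log2X)$ to $\omega$. Expanding the product over the other primes leaves
\begin{equation}\label{expand}
\sum_q\frac1q\sum_{j\bmod q}\widehat g_q(j)\,\big\langle b(\cdot+4j/q),b\big\rangle,
\end{equation}
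where $q|N$ has all its prime factors above $8X^3$.

For a given $\tau$, only $O(X)$ classes $j$ satisfy $\tau+4j/q\in\mathcal A_X$. Indeed, the corresponding pair $c,d$ has $\gcd(4c,q)=1$ and
\[
|c\cdot q\tau+(qd+4cj)|^2<X\im(q\tau).
\]
The pair $(c,qd+4cj)$ is coprime and determines $j$ modulo $q$. A plane lattice of covolume one has $O(X)$ primitive vectors of length below $\sqrt X$, so there are $O(X)$ such pairs.

It follows that $\sum_j|\langle b(\cdot+4j/q),b\rangle|\ll X\norm b_2^2$. Hence \eqref{expand} is
\[
\ll\norm b_2^2\Big(1+X\sum_{q>8X^3}\sigma_0(q)q^{-3/2}\Big)\ll\norm b_2^2,
\]
which proves \eqref{uncert}.

Now let $(h_0,h_1)$ be the theta components of $\Omega_Z$. On the horocycle of height $v$, cut this vector into the finitely many pieces supported in $\mathcal A_X\smallsetminus\mathcal A_{X/2}$, for $X=1,2,4,\dots$. Apply \eqref{uncert} and the triangle inequality, multiply by $v^{\kappa/2}$ and let $v\to0$. The boundaries of the sets $\mathcal A_X$ have measure zero, so equidistribution applies to each piece. By Lemma \ref{conc},
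\[
\big(\iota_N\E[\omega|c_{\Omega_Z}|^2]\big)^{1/2}\ll\sum_{X=1,2,4,\dots}\big(\log(2X)\,\KK_NX^{-\eta}\big)^{1/2}\ll\KK_N^{1/2}.\qedhere
\]
\end{proof}

\section{The sizes of the spaces}\label{sec:final}
\subsection{Contribution of EZI lifts}
Write $|c|_N=\E[\omega_N^+|c|^2]^{1/2}$. By \eqref{omega}, \eqref{mean}, Cauchy--Schwarz and Proposition \ref{weights} with $\omega_N^-$,
\begin{equation}\label{ezibound}
\norm{\LL_N\phi}_\infty\ll(\CC\KK_N\iota_N)^{1/2}\,|c_\phi|_N\qquad(\phi\in J(N)).
\end{equation}

\subsection{Contribution of oldforms}
Let $F\in\SK(N)$ be arbitrary, written as in \eqref{Fdec}. The $t$-th term has sup-norm $t^{-1}\norm{\LL_{N/t}\phi_t}_\infty$. Also $\KK_{N/t}\iota_{N/t}\le t^{-3/2}\KK_N\iota_N$. So \eqref{ezibound} gives
\[
\norm F_\infty\ll(\CC\KK_N\iota_N)^{1/2}\sum_{t|N}t^{-7/4}|c_t|_{N/t}.
\]
M\"obius inversion of \eqref{at} gives $t^{k-1}c_t(D)=\sum_{dd'=t}\mu(d')a_d(Dd'^2)$. The weight $\omega^+_{N/t}$ is unchanged under $D\mapsto Dd'^2$, and it is $\ll t^\epsilon\omega_N^+$. Hence, by the remark after \eqref{mean},
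\[
|c_t|_{N/t}\ll t^{1-k+\epsilon}\sum_{dd'=t}d'^{\,\kappa}|a_d|_N=t^\epsilon\sum_{dd'=t}d\,d'^{\,1/2}\cdot d^{-k}|a_d|_N.
\]
By Cauchy--Schwarz in $d$,
\[
\sum_{t|N}t^{-7/4}|c_t|_{N/t}\ll\sum_{d'\ge1}d'^{\,-5/4+\epsilon}\sum_{d|N}d^{-3/4+\epsilon}\cdot d^{-k}|a_d|_N\ll\Big(\sum_{d|N}d^{-2k}|a_d|_N^2\Big)^{1/2}.
\]
Comparing with \eqref{norm1}, we get $\norm F_\infty^2\ll\KK_NN^{-2}\norm F^2$. This is the upper bound in Theorem \ref{thmsk}.

\subsection{Jacobi forms}
The form $\phi$ is the first Fourier--Jacobi coefficient of $\LL_N\phi$. So for every $t=\det(Y)/v>0$ we have $\widetilde\phi\cdot t^{k/2}\exp(-2\pi t)\le\norm{\LL_N\phi}_\infty$. Take $t=k/4\pi$. Stirling's formula gives $t^k\exp(-4\pi t)\asymp k^{1/2}\CC$, and therefore
\begin{equation}\label{fj}
k^{1/2}\CC\norm\phi_\infty^2\ll\norm{\LL_N\phi}_\infty^2\le\CC\norm\phi^2\sup_Z\norm{\Omega_Z}^2.
\end{equation}
With Lemma \ref{conc}, this proves the upper bound in Theorem \ref{thmjac}.

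\subsection{The lower bounds}
We may assume that $kN$ is large, since only finitely many non-zero spaces remain. Take $\sigma_1=\smat0{-1}10$, and let $P_n=P_{1,4n}$. Thus $\psi_{1,4n}=\ee(n\tau/N)\theta_0$. The terms of $P_n|\sigma_1$ have distinct bottom rows $\pm(c,d)$, and the term with $c=0$ is $\psi_{1,4n}$. For $v\ge1$ it follows that
\[
v^{-\kappa/2}H_{P_n|\sigma_1-\psi_{1,4n}}(\tau)\le\sum_{c\ge1}\sum_{d\in\Z}|c\tau+d|^{-\kappa}\ll v^{1-\kappa}.
\]
Extracting a Fourier coefficient at height $v=2N$ gives
\begin{equation}\label{diag}
c_{P_n,1}(4n')=1_{n=n'}+O_{n'}\big((2N)^{1-\kappa}\big).
\end{equation}
The error tends to $0$ as $kN\to\infty$. By \eqref{poin}, $\norm{P_1}^2\asymp\beta_{1,4}\asymp k^{-3/2}\CC N^{k-1/2}$.

For any $\phi\in J(N)$, extract the coefficient of $\ee(n\tau/N)$ in $\phi|\sigma_1$ at $y=0$ and $v=kN/4\pi n$. This gives
\begin{equation}\label{peak}
\norm\phi_\infty^2\gg k^{1/2}\CC(N/n)^k\,|c_{\phi,1}(4n)|^2.
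\end{equation}
Hence $\norm{P_1}_\infty^2\gg k^2N^{1/2}\norm{P_1}^2$, which completes the proof of Theorem \ref{thmjac}.

By \eqref{fj}, there is now a point $Z$ with $\norm{\Omega_Z}^2\gg\KK_N$. Let $F=\LL_N\Omega_Z$. By \eqref{omega},
\[
\det(Y)^k|F(Z)|^2=\CC\norm{\Omega_Z}^4\gg\CC\KK_N^2.
\]
On the other hand, \eqref{norm2} and Proposition \ref{weights} with $\omega_N^*$ give $\norm F^2\ll\CC N^2\KK_N$. So $\norm F_\infty^2\gg\KK_NN^{-2}\norm F^2$. This completes the proof of Theorem \ref{thmsk}.\qed

\subsection{Newforms}
We prove Corollary \ref{cornew}. Let $N=p$, and let all constants depend on $k$. The oldspace of $\SK(p)$ has dimension $3\dim J(1)$ \cite[Section 5]{AD2}. Put $n_0=3\dim J(1)+1$. We can choose $\phi=\sum_{n\le n_0}b_nP_n$, with $\max|b_n|=1$, such that $F=\LL_p\phi$ is orthogonal to the oldspace.

For large $p$, \eqref{diag}, \eqref{peak} and \eqref{poin} give $\norm\phi_\infty^2\gg p^k$ and $\norm\phi^2\ll p^{k-1/2}$. Then \eqref{fj} and \eqref{norm2} give $\norm F_\infty^2\gg p^{-3/2}\norm F^2$. So the newspace of $\SK(p)$ has size $\gg p^{-3/2}$. It has an orthonormal basis of $O(p)$ newforms, and one of them must have sup-norm $\gg p^{-5/4}$.

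The oldspace $J(1)+J(1)|U_J(p)$ of $J(p)$ also has dimension less than $n_0$. Choosing $\phi$ orthogonal to it instead, we find that the Jacobi newspace has size $\gg p^{1/2}$. Hence some normalized Jacobi newform has sup-norm $\gg p^{-1/4}$.\qed

\end{document}
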